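\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Error distributions for dimension and entropy estimates: obtained from one time series at shrinking scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sampling distribution of a dimension or entropy estimate must often be found from a single record. Existing guarantees for resampling such estimates keep the length scale fixed, although the invariants are defined by letting it shrink. We propose surrogates that discard segments of the record at random, keeping each with a data-determined probability between $1/2$ and $1/\sqrt2$. For rapidly mixing systems we prove that the estimates are asymptotically Gaussian and that these surrogates reproduce their distribution, given a lower bound on the variance. We prove that bound for slopes over widely separated scales, with no regularity assumption on the invariant measure, and for noisy data in which no single cell dominates. Under exponential mixing, the expected number of close pairs among $N$ points need only exceed every power of $\log N$.
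\end{abstract}

\maketitle

Correlation dimension and correlation entropy are computed by counting close pairs of delay vectors, with either a step kernel \cite{GP} or the Gaussian kernel algorithm (GKA) \cite{Diks}. To compare two such estimates one must know how much each would vary in a repeated experiment. Small \cite{Small} proposed to measure this with {\em attractor trajectory surrogates} (ATS), which wander through the data by jumping between near neighbours. The evidence for ATS is numerical, as it is for twin surrogates \cite{Thiel} and for the dimension bootstrap of \cite{BRS}.

The rigorous theory covers less than one needs. At a {\em fixed} scale, correlation sums of chaotic systems obey a central limit theorem \cite{DK,BBD} and the block bootstrap is consistent \cite{SW}. The dynamical bootstrap of Fernando and Zou \cite{FZ} concerns time averages. At shrinking scales, Baker and Todd \cite{BT} recently proved laws of large numbers for interval maps. Limit laws for related pair statistics are known for independent data \cite{JJ,KZ} and for finitely dependent data with a density \cite{KLS}. We know of no limit law or resampling guarantee for correlation sums of a chaotic system at shrinking scales.

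Here we supply both, using {\em thinned trajectory surrogates} (TTS). The difficulty is that the variance has two parts, one due to single points and one due to pairs, as Theiler observed \cite{Th90}. Their ratio changes with the scale, and resampling distorts them by different factors. For independent data with a density, this distortion was identified in \cite{CCJ}, and it can be undone by rescaling the bandwidth according to the dimension \cite{CJN}. In our problem the dimension is unknown. We instead estimate the ratio and tune the resampling to it, an idea that Menzel \cite{Menzel} used for clustered arrays.

We first describe the algorithm and state two theorems. We then prove them and apply them to confidence intervals for the dimension. Lastly we show why ATS and the block bootstrap meet an obstacle at small scales.

\medskip

Let $x_t$ be a stationary series, whose law may depend on $N$, and let $z_t=(x_t,x_{t+\tau},\ldots,x_{t+(d-1)\tau})$ for $t=1,\ldots,N$. Fix $J$ embedding dimensions $m_j$, the largest being $d$. Choose deterministic bandwidths $h_j\ge N^{-B}$, with $B$ a constant, and put
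\[
k_j(z,z')=\exp\left(-|z-z'|_j^2/4h_j^2\right),
\]
where $|\cdot|_j$ is the Euclidean norm of the first $m_j$ coordinates. Let $\cP$ be the set of ordered pairs $(s,t)$ with $|s-t|>W$, where $W$ is the usual Theiler window. The correlation sum $T_j$ is the average of $k_j(z_s,z_t)$ over $\cP$. It estimates $c_j=\E k_j(z,z')$, where $z$ and $z'$ are independent draws from the law $\mu$ of $z_t$. We consider
\[
\hat\theta=G(\log T_1,\ldots,\log T_J),\qquad
\theta=G(\log c_1,\ldots,\log c_J).
\]
The function $G$ may depend on $N$. We scale it so that its gradient $a$ at $(\log c_j)$ is a unit vector, and require uniformly bounded second derivatives on a ball of fixed radius about that point. This includes regression estimates of dimension and entropy, and any nonlinear GKA fit with that smoothness.

A surrogate is generated in two stages. First cut the record into $n$ consecutive segments $I_1,\ldots,I_n$ whose lengths differ by at most one. Let $T_j^{\alpha\beta}$ be the average of $k_j$ over $\cP\cap(I_\alpha\times I_\beta)$, let $\hat a$ be the gradient of $G$ at $(\log T_j)$, and compute
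\[
H_{\alpha\beta}=\sum_j\hat a_j\Big(\frac{T_j^{\alpha\beta}}{T_j}-1\Big),\qquad
\hat S=\frac4{n^2}\sum_\alpha\bar H_\alpha^2,\qquad
\hat Q=\frac2{n^4}\sum_{\alpha,\beta}H_{\alpha\beta}^2 .
\]
A bar denotes a row average. Put $\hat L=\max(\hat S-2\hat Q,0)$ and $\hat\lambda=\hat L/(\hat L+\hat Q)$. The {\em retention probability} $\hat p\in[1/2,1/\sqrt2]$ is the positive root of
\begin{equation}\label{p}
2p^2=\hat\lambda p+1-\hat\lambda .
\end{equation}
Second, keep each segment independently with probability $\hat p$. Compute $\theta^*$ in the same way as $\hat\theta$, from the pairs in $\cP$ with both ends kept. (Undefined quantities may be given any admissible value.) No point is repeated and no artificial jump is introduced. We write $P^*$ for probability given the data.

Call a quantity {\em negligible} if it is $O(N^{-b})$ for every $b$, and let $\Lambda=N^2\min_jc_j$. This is essentially the expected number of close pairs at the finest scale. We assume the following throughout.

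\medskip\noindent
(M) For fixed $q$ and $\eta>0$, times $t_1\le\cdots\le t_q$ with $t_{i+1}-t_i\ge\eta W$, and functions $F_l$ bounded by $1$ and with Lipschitz constant at most $1$, the covariance of $\prod_{l\le i}F_l(x_{t_l})$ and $\prod_{l>i}F_l(x_{t_l})$ is uniformly negligible.

\medskip\noindent
(R) $n\to\infty$, $n\le W$ and $\log W=o(\log\Lambda)$.
\medskip

For a H\"older observable of a mixing Axiom A attractor with a Gibbs measure, the covariance in (M) decays exponentially in the gap. To see this, approximate each factor by a function of a symbolic cylinder and use the exponential mixing of cylinders \cite{Bowen}. One may then take $W=\lceil(\log N)^2\rceil$, and (R) asks only that $\Lambda$ exceed every power of $\log N$.

For a mixing map modelled by a Young tower with tails $O(u^{-\beta})$, $\beta>1$, the covariance across a gap $u$ is $O(u^{1-\beta})$ \cite[Theorem 2.3]{FV}. If this holds for every $\beta$, as for H\'enon attractors of Benedicks--Carleson type and finite-horizon Sinai billiard maps, then (M) holds for some $W=N^{o(1)}$. Any $\Lambda\ge N^\delta$, with fixed $\delta>0$, is then allowed. Adding independent, identically distributed observational noise preserves (M), as one sees by conditioning on the noise.

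The theorems involve two further quantities. Define
\[
f=\sum_ja_j(k_j/c_j-1),\qquad \phi(z)=\E f(z,z'),\qquad
\psi(z,z')=f(z,z')-\phi(z)-\phi(z'),
\]
where the expectation is over $z'$. The variance is $V=L+Q$, with
\[
L=\E\Big(\frac2{N^2}\sum_\cP\phi(z_s)\Big)^2,\qquad
Q=\E\Big(\frac1{N^2}\sum_\cP\psi(z_s,z_t)\Big)^2 .
\]
Next, let $\omega_j$ be the largest $\mu$-mass of a cube in the grid of side $h_j$ in the first $m_j$ coordinates, and set
\[
A_j=\frac{1+N\omega_j}{N^2c_j},\qquad A=\max_jA_j .
\]
Thus $A$ measures the effect that one data point can have on the estimate.

\begin{theorem}
Suppose that for some fixed $\varepsilon>0$ and all large $N$,
\begin{equation}\label{nd}
V\ge A^{2-\varepsilon}.
\end{equation}
Then $(\hat\theta-\theta)/\sqrt V$ converges in law to a standard Gaussian, and
\[
\sup_x\big|P^*(\theta^*-\hat\theta\le x)-P(\hat\theta-\theta\le x)\big|\to0
\quad\mbox{in probability.}
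\]
\end{theorem}

\begin{theorem}
Condition (\ref{nd}) holds in each of the following cases, where $\delta\in(0,1]$ is fixed.

(a) {\em Separated scales.} $c_1\le N^{-\delta}$, $|a_1|\ge\delta$, and $c_j\ge N^\delta c_1$ for all $j>1$.

(b) {\em Noisy data.} The ratios $h_j/h_1$ are fixed and the pairs $(m_j,h_j)$ are distinct. The series is $x_t=y_t+\sigma e_t$, where $y$ is stationary and satisfies (M), $e$ is independent standard Gaussian white noise, and $\sigma\ge\delta h_1$. Moreover $\omega_j^2\le N^{-\delta}c_j$ for all $j$, and $|a_j|\ge\delta$ for some $j$ with $m_j=d$.

(c) {\em Fixed scales.} All $c_j\ge\delta$, and $V\ge N^{-2+\delta}$.
\end{theorem}

Case (a) includes a single correlation sum. It needs no density, no self-similarity, no hypothesis on short returns and no non-degeneracy assumption. In case (b), the condition on $\omega_j$ says that no one cube supplies more than a polynomially small share of the close pairs. Case (c) contains the classical situation, in which $V$ is of order $1/N$.

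\medskip

We begin the proofs with the geometry of $\mu$. Write $u\lesssim v$ for $u=O(v)$, and $\tO(v)$ for $O(W^Cv)$ with some constant $C$. Let $g_j(z)=\E k_j(z,z')$.

\begin{lemma}
For every measure $\mu$ and every $j$, with constants depending only on $d$,
\[
\sup g_j\lesssim\omega_j,\qquad \omega_j^2\lesssim c_j\lesssim\omega_j,\qquad
\E k_j^2\gtrsim c_j,\qquad \E g_j^2\gtrsim\omega_j^3 .
\]
Changing $h_j$ by a bounded factor changes $c_j$ by a bounded factor.
\end{lemma}

\pf Drop $j$, and let $\mu_i$, $i\in\mathbb Z^m$, be the masses of the cubes. Between cubes $i$ and $i'$ we have $k\lesssim e^{-|i-i'|}$. Summing gives $\sup g\lesssim\omega$. Since $2\mu_i\mu_{i'}\le\mu_i^2+\mu_{i'}^2$, it also gives $c\lesssim\sum\mu_i^2\le\omega$. Within one cube, $k\ge e^{-m/4}$. Hence $c\ge\E k^2\gtrsim\sum\mu_i^2\ge\omega^2$, and $g\gtrsim\omega$ on the heaviest cube. The comparison of $c$ with $\sum\mu_i^2$ also holds for cubes whose side is a fixed multiple of $h$, which proves the last claim. \done

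The bound $\sup g\lesssim\sqrt c$ is known, and is used in \cite{BT}. With $\Lambda_j=N^2c_j$, the lemma gives
\begin{equation}\label{A}
N^{-1}\lesssim A_j\lesssim\Lambda_j^{-1/2}.
\end{equation}
By (R), therefore, $W^CA^{\eta}\to0$ for all fixed $C,\eta>0$. Under (\ref{nd}), any term $\tO(A)$ is $o(\sqrt V)$. Negligible terms are smaller than every power of $A$.

\begin{lemma}
Take a product of boundedly many factors $k_j(z_s,z_t)/c_j$, with $(s,t)\in\cP$, and $g_j(z_s)/c_j$. Cut the times that occur into groups at gaps longer than $\eta W$, for a fixed $\eta>0$. If the groups are made independent, each keeping its own law, the expectation changes negligibly.
\end{lemma}

\pf We have $k_j(z,z')=\E_\xi e^{i\xi\cdot(z-z')}$, where $\xi$ is centred Gaussian with variance $1/(2h_j^2)$ in each of the first $m_j$ coordinates. Integrating over $z'$ gives a similar formula for $g_j$, with a coefficient of modulus at most one. The product is thus an average of products of functions $e^{i\xi_lx_{t_l}}$, with coefficients bounded by a power of $N$, since $c_j\ge N^{-2}$. Apply (M) at each cut. The Lipschitz constants cost a factor $\E\prod_l(1+|\xi_l|)$, which is again at most a power of $N$. \done

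Let $w$ be a deterministic symmetric $n\times n$ array with entries $O(n^2)$, and let $\alpha(s)$ be the segment containing $s$. Put
\[
X(w)=\frac1{N^2}\sum_\cP w_{\alpha(s)\alpha(t)}f(z_s,z_t).
\]
We write $\langle w,w'\rangle$ for the average of $w_{\alpha\beta}w'_{\alpha\beta}$, and $\langle\bar w,\bar w'\rangle$ for the average of $\bar w_\alpha\bar w'_\alpha$. Note that $\langle\bar w,\bar w\rangle\le\langle w,w\rangle$. The array of ones is $\one$.

\begin{lemma}
Uniformly in the arrays and in the unit vector $a$, the mean of $X(w)$ is negligible, its cumulants satisfy
\begin{equation}\label{cum}
\kappa_r(X(w))=\tO(A^{r-1})\qquad\mbox{for each } r\ge2,
\end{equation}
and
\begin{equation}\label{cov}
\E X(w)X(w')=L\langle\bar w,\bar w'\rangle+Q\langle w,w'\rangle+\tO(A/N).
\end{equation}
\end{lemma}

\pf The claim about the mean follows from Lemma 2. For (\ref{cum}) we use a spanning-tree argument of the kind developed in \cite{Janson,Feray}. Expand $\kappa_r$ into joint cumulants of $r$ terms $k_j(z_s,z_t)/\Lambda_j$, with coefficients $\tO(1)$. Given $r$ pairs, cut their $2r$ endpoints at every gap longer than $W/2r$. Each group has diameter less than $W$, so the pairs form a multigraph without loops whose vertices are the groups. By Lemma 2 we may treat the groups as independent. The joint cumulant then vanishes unless the multigraph is connected.

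Suppose that it is connected and has $v$ vertices. Fix a spanning tree and call one of its edges the root. The joint cumulant is a combination, with bounded coefficients, of products of moments over the blocks of a partition of the edges. In each moment, bound the kernels outside the tree by $1$. What remains is a forest. Integrate out its leaves one at a time, leaving the root until last. By Lemma 1, each tree edge contributes $O(\omega_j)$, except the root, which contributes $c_j$.

After division by the $\Lambda_j$, the root gives $N^{-2}$, each of the other $v-2$ tree edges gives $O(A/N)$, and each remaining edge gives at most $A$. The joint cumulant is therefore $O(N^{-v}A^{r-1})$. There are $\tO(N^v)$ choices of pairs with $v$ groups. This proves (\ref{cum}).

For (\ref{cov}), split $X(w)$ into its $\phi$ part and its $\psi$ part. Put $\ell=W/4$, let $z'_t$ be an independent copy of the series, and define
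\begin{equation}\label{LQ}
L_0=\frac4N\sum_{|u|\le\ell}\E\phi(z_0)\phi(z_u),\qquad
Q_0=\frac2{N^2}\sum_{|u|,|v|\le\ell}\Gamma(u,v),\qquad
\Gamma(u,v)=\E\psi(z_0,z_0')\psi(z_u,z_v').
\end{equation}
Lemma 1 gives
\begin{equation}\label{terms}
\E\phi^2\lesssim\max_j\omega_j/c_j\le NA,\qquad
|\Gamma|\le\E\psi^2\lesssim\max_j1/c_j\le N^2A .
\end{equation}
The function $\phi$ has mean zero, and $\psi$ has mean zero in each argument. By Lemma 2, a product of two such factors has negligible mean if one of its times is more than $\ell$ from all the others. This disposes of the cross terms between the two parts.

The $\phi$ part equals $2N^{-1}\sum_s\phi(z_s)[\bar w_{\alpha(s)}+\tO(1/N)]$. All but $\tO(1)$ times $s$ are more than $\ell$ from the ends of their segment. By (\ref{terms}), the $\phi$ parts thus contribute $L_0\langle\bar w,\bar w'\rangle+\tO(A/N)$.

A term $\E\psi(z_s,z_t)\psi(z_{s'},z_{t'})$ matters only if $|s'-s|,|t'-t|\le\ell$, or if this holds with $s'$ and $t'$ exchanged. In the first case the two groups are at least $W/2$ apart, so the term is $\Gamma(s'-s,t'-t)$ up to a negligible error. For all but $\tO(N)$ pairs $(s,t)$, every such $(s',t')$ belongs to $\cP$ and to the same two segments. By (\ref{terms}), the $\psi$ parts contribute $Q_0\langle w,w'\rangle+\tO(A/N)$. Taking $w=w'=\one$ shows that $L-L_0$ and $Q-Q_0$ are $\tO(A/N)$, and (\ref{cov}) follows. \done

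The bound (\ref{cum}) ignores all cancellation, and may say nothing useful about the third or fourth cumulant. Janson's criterion \cite[Theorem 1]{Janson} makes this harmless. It states that if the means and variances of a sequence converge, and all cumulants of sufficiently high order tend to zero, then the sequence converges to a (possibly degenerate) Gaussian, in law and with all moments.

\medskip\noindent{\em Proof of Theorem 1.} By (\ref{nd}) and (\ref{cum}),
\[
\kappa_r\big(X(w)/\sqrt V\big)=\tO(A^{r\varepsilon/2-1})\to0\qquad\mbox{for all } r>2/\varepsilon,\ r\ge2 .
\]
The error in (\ref{cov}) is $o(V)$. Apply Janson's criterion to linear combinations to obtain the following fact.

\medskip\noindent
(G) Take finitely many sequences of arrays with $\langle w,w\rangle$ bounded. Along any subsequence on which their covariances converge, the variables $X(w)/\sqrt V$ converge jointly to centred Gaussians, in law and with all moments.
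\medskip

{\em Step 1: linearisation.} Let $X_j^{\alpha\beta}$ be $N^{-2}$ times the sum of $k_j/c_j-1$ over $\cP\cap(I_\alpha\times I_\beta)$. By Lemma 3 its second moment is $\tO(A)$, so the largest $|X_j^{\alpha\beta}|$ is $\tO_P(A^{1/2})$. Each such sum has $N^2n^{-2}(1+\tO(1/N))$ terms. Define
\[
H^\circ_{\alpha\beta}=n^2\sum_ja_jX_j^{\alpha\beta}-X(\one),
\]
so that $\sum H^\circ_{\alpha\beta}=0$. Let $\chi_\alpha$ indicate that segment $\alpha$ is kept, and let $\bar\chi$ be the fraction kept. Taylor expansion gives, uniformly in $\alpha,\beta$ and in the nonempty set of kept segments,
\begin{equation}\label{lin}
\hat\theta-\theta=X(\one)+\tO_P(A),\qquad
H_{\alpha\beta}=H^\circ_{\alpha\beta}+\tO_P(A),\qquad
\theta^*-\hat\theta=\frac{\sum\chi_\alpha\chi_\beta H^\circ_{\alpha\beta}}{(n\bar\chi)^2}+\tO_P(A).
\end{equation}
The first of these, with (\ref{cov}) and (G), proves the central limit theorem.

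{\em Step 2: the retention probability.} Define $S^\circ$ and $Q^\circ$ like $\hat S$ and $\hat Q$, but from $H^\circ$. They are the averages of the squares of $\xi_\alpha=2\bar H^\circ_\alpha/\sqrt n$ and of $\xi_{\alpha\beta}=\sqrt2H^\circ_{\alpha\beta}/n$, respectively. Now $2\bar H^\circ_\alpha=X(w)$ with $w_{\beta\beta'}=n1_{\beta=\alpha}+n1_{\beta'=\alpha}-2$. Likewise $H^\circ_{\alpha\beta}=X(w)$, where $w+\one$ has total mass $n^2$, shared equally between the entries $(\alpha,\beta)$ and $(\beta,\alpha)$. Substituting in (\ref{cov}) gives
\[
\E\xi_\alpha\xi_\beta=(L+2Q)1_{\alpha=\beta}+o(V),\qquad
\E\xi_{\alpha\beta}^2=Q+o(V)\quad(\alpha\ne\beta),\qquad
\E\xi_{\alpha\alpha}^2=O(V).
\]
It also gives $\E\xi_{\alpha\beta}\xi_{\alpha'\beta'}=o(V)$ when the two index sets are disjoint.

Apply (G) to the worst choice of indices for each $N$. Then any two of these variables satisfy $\mathrm{Cov}(\xi^2,\xi'^2)=2(\E\xi\xi')^2+o(V^2)$, uniformly. Since $n\to\infty$, both $S^\circ$ and $Q^\circ$ have variance $o(V^2)$. With (\ref{lin}) we conclude that $\hat S=L+2Q+o_P(V)$ and $\hat Q=Q+o_P(V)$. Hence $\hat p-p\to0$ in probability, where $p$ solves (\ref{p}) with $L/V$ in place of $\hat\lambda$.

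{\em Step 3: thinning with the deterministic probability $p$.} Let $\chi_\alpha=1\{U_\alpha\le p\}$, with independent uniform variables $U_\alpha$, and put
\[
Y(p)=\frac1{(np)^2}\sum\chi_\alpha\chi_\beta H^\circ_{\alpha\beta}=X(w),\qquad
w_{\alpha\beta}=\frac{\chi_\alpha\chi_\beta-\bar\chi^2}{p^2}.
\]
By the law of large numbers,
\[
\langle\bar w,\bar w\rangle=\frac{\bar\chi^3(1-\bar\chi)}{p^4}=\frac1p-1+o_P(1),\qquad
\langle w,w\rangle=\frac{\bar\chi^2-\bar\chi^4}{p^4}=\frac1{p^2}-1+o_P(1).
\]
Given the $U_\alpha$, the variance of $Y(p)$ is therefore, up to $o_P(V)$,
\begin{equation}\label{var}
L\,(p^{-1}-1)+Q\,(p^{-2}-1).
\end{equation}
Equation (\ref{p}) makes this exactly $V$.

Let $w'$ and $Y'(p)$ come from a second, independent thinning, and let $\varrho$ be the fraction of segments kept both times. Then $\langle\bar w,\bar w'\rangle=\bar\chi\bar\chi'(\varrho-\bar\chi\bar\chi')/p^4$ and $\langle w,w'\rangle=(\varrho^2-\bar\chi^2\bar\chi'^2)/p^4$, and both tend to zero in probability. Condition on the two thinnings, pass to subsequences on which these limits hold almost surely, and apply (G). It follows that $Y(p)/\sqrt V$ and $Y'(p)/\sqrt V$ converge to independent standard Gaussians.

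Consequently $P^*(Y(p)\le x\sqrt V)$ has mean tending to the Gaussian distribution function $\Phi(x)$, and second moment tending to $\Phi(x)^2$. So it tends to $\Phi(x)$ in probability, and monotonicity makes this uniform in $x$. This use of two copies is due to Hoeffding \cite{Hoeffding}.

{\em Step 4: replacing $p$ by $\hat p$.} Use the same $U_\alpha$ for both, and put $\zeta_\alpha(p)=1\{U_\alpha\le p\}/p-1$. Then
\begin{equation}\label{Y}
Y(p)=\frac2n\sum_\alpha\zeta_\alpha\bar H^\circ_\alpha
+\frac1{n^2}\sum_{\alpha\ne\beta}\zeta_\alpha\zeta_\beta H^\circ_{\alpha\beta}
+\frac1{n^2}\sum_\alpha\zeta_\alpha^2H^\circ_{\alpha\alpha}.
\end{equation}
Given the data, the pairs $(\zeta_\alpha(p),\zeta_\alpha(\hat p))$ are independent, centred and bounded, and $\E^*(\zeta_\alpha(p)-\zeta_\alpha(\hat p))^2=|p^{-1}-\hat p^{-1}|$. By orthogonality, the change in the first two sums has conditional mean square $O(|p-\hat p|(S^\circ+Q^\circ))=o_P(V)$. At either probability, the third sum has conditional mean square at most a constant times
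\[
n^{-4}\Big[\Big(\sum_\alpha H^\circ_{\alpha\alpha}\Big)^2+\sum_\alpha(H^\circ_{\alpha\alpha})^2\Big].
\]
This has mean $O(V/n)$ by (\ref{cov}), because the arrays involved have $\langle w,w\rangle\le n^3$ and $\langle w,w\rangle\le n^2$, respectively. Thus $Y(\hat p)-Y(p)=o_P(\sqrt V)$. Finally, for the actual surrogate $\bar\chi/\hat p\to1$ in probability, and (\ref{lin}) completes the proof. \done

\noindent{\em Proof of Theorem 2.} In case (c) we have $A\lesssim1/N$, so any $\varepsilon<\delta$ will do.

(a) Let $L_j$ and $Q_j$ be the values of $L$ and $Q$ for kernel $j$ alone. Apply Lemma 3 to that kernel. From (\ref{A}), (\ref{LQ}) and (\ref{terms}),
\begin{equation}\label{upper}
L_j=\tO(\Lambda_j^{-1/2}),\qquad Q_j=\tO(\Lambda_j^{-1}).
\end{equation}
Lower bounds come from the positivity of the kernel. Take kernel $1$ alone and drop its subscript, so that $\Lambda=N^2c$. Then
\[
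\Gamma(u,v)=c^{-2}\E k(z_0,z_0')k(z_u,z_v')-1-\E\phi(z_0)\phi(z_u)-\E\phi(z_0)\phi(z_v).
\]
The first term is nonnegative, and at $u=v=0$ it is $\gtrsim1/c$ by Lemma 1. The other terms are $O(\omega/c)=O(c^{-1/2})$. Since $c\le N^{-\delta}$, we obtain $Q_0\gtrsim1/\Lambda$. The error $Q_1-Q_0$ is $\tO(A_1/N)=\tO(\sqrt c/\Lambda)$, so $Q_1\gtrsim1/\Lambda$ too. Similarly $\E\phi(z_0)\phi(z_u)\ge-1$ for every $u$, while $1+\E\phi^2\gtrsim\omega^3/c^2$. Hence, for a constant $C$,
\begin{equation}\label{lower}
L_1\ge\frac{(N\omega)^3}{C\Lambda^2}-\tO(1/N).
\end{equation}

Now $\sqrt L$ and $\sqrt Q$ are seminorms in $a$, and $\Lambda_j\ge N^\delta\Lambda$ for $j>1$. By (\ref{upper}) the other kernels cannot cancel $Q_1$, so
\begin{equation}\label{Qlow}
V\ge Q\gtrsim1/\Lambda .
\end{equation}
Put $\gamma=\delta/20$ and recall that $\Lambda\le N^2$. For $j>1$ we have $A_j\lesssim N^{-\delta/2}\Lambda^{-1/2}\le\Lambda^{-1/2-\gamma}$. If $N\omega\le\Lambda^{1/2-\gamma}$, then $A_1$ obeys the same final bound up to a constant, and (\ref{Qlow}) gives $V\gtrsim A^{2/(1+2\gamma)}$.

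If instead $N\omega>\Lambda^{1/2-\gamma}$, the main term of (\ref{lower}) is $\gtrsim\Lambda^{-1/2-3\gamma}\ge N^{-0.3\delta}\Lambda^{-1/2}$. The error term there, and each $L_j$ with $j>1$, is only $\tO(N^{-\delta/2}\Lambda^{-1/2})$. So $V\ge L\gtrsim\Lambda^{-3/4}\gtrsim A^{3/2}$. Either way (\ref{nd}) holds.

(b) Write $h=h_1$. By absorbing part of the noise into $y$, we may assume $\sigma=\delta h$. Condition on $y$ and take the orthogonal Hoeffding decomposition of $X(\one)$ in the independent variables $e_t$. For large $N$, a pair $\{s,t\}$ with $|s-t|>W$ involves $2d$ distinct noise variables, and this set of variables determines the pair. The component of $X(\one)$ belonging to that set therefore comes from that pair alone, and only from kernels with $m_j=d$. It is $2N^{-2}$ times the top-order component of
\[
F\big(\Delta_{st}+\delta(e-e')\big),\qquad
F(u)=\sum_{j:\,m_j=d}b_j\exp\left(-|u|^2h^2/4h_j^2\right),\qquad b_j=a_j/c_j .
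\]
Here $e,e'$ are standard Gaussian vectors in $\mathbb R^d$, and $h\Delta_{st}$ is the difference of the two delay vectors of $y$.

Suppose that this top-order component vanishes. The function is then a sum of smooth terms, each missing one of the $2d$ variables. Differentiating once in each variable gives $\partial_1^2\cdots\partial_d^2F=0$, and the Fourier transform shows that $F=0$. Gaussians of distinct widths are linearly independent, so $b=0$. By continuity, homogeneity and compactness, the $L^2$ norm of the component is thus $\gtrsim|b|$ whenever $|\Delta_{st}|\le R$, for any fixed $R$. By Lemma 1, each $c_j$ with $m_j=d$ is comparable to $c_{\min}=\min_jc_j$. Hence $|b|\gtrsim1/c_{\min}$.

Let $c^y(h)$ be the analogue of $c_j$ for $y$, in dimension $d$. Averaging over the noise and using Lemma 1 gives $c^y(h)\gtrsim c_{\min}$. Also
\[
1_{|\Delta|\le R}\ge e^{-|\Delta|^2/4}-e^{-R^2/8}e^{-|\Delta|^2/8}.
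\]
So by Lemma 2, up to a negligible error, $P(|\Delta_{st}|\le R)\ge c^y(h)-e^{-R^2/8}c^y(\sqrt2h)$. For large fixed $R$ this is $\gtrsim c_{\min}$. Summing the squared components over pairs gives $\E X(\one)^2\gtrsim1/\Lambda$. The hypothesis on $\omega_j$ gives $A\le2\Lambda^{-1/2-\delta/4}$. By (\ref{cov}), then, $V\gtrsim1/\Lambda\gtrsim A^{2/(1+\delta/2)}$. \done

Theorem 1 and cases (a) and (c) also hold for the step kernel $1\{|z-z'|_j\le h_j\}$, with $h_j\le1$, at all but a small set of radii. Lemma 1 is unchanged if we use cubes of side $h_j/\sqrt{m_j}$. For Lemma 2, fix any $B'>B$. By the Hardy--Littlewood maximal inequality, all radii $h$ outside a set of length $O(N^{-B'})$ satisfy
\[
P\big(\big||z-z'|_j-h\big|\le u\big)\le N^{B'}u\qquad\mbox{for every } u>0 .
\]
At such a radius, enclose the kernel between two smooth, compactly supported kernels that differ only on a shell of half-width $u=N^{-b}$. Their Fourier transforms have moments bounded by powers of $N$, so the proof of Lemma 2 applies to them. That lemma also shows that their difference at a pair in $\cP$ has mean at most $N^{B'-b}$ plus a negligible term. As $b$ is arbitrary, Lemma 2 follows for the step kernel. The rest of the argument uses only Lemmas 1 and 2 and the bound $0\le k_j\le1$.

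\medskip

We turn to applications. If $q^*_u$ is the $u$-quantile of $\theta^*-\hat\theta$, Theorem 1 shows that $[\hat\theta-q^*_{1-u/2},\hat\theta-q^*_{u/2}]$ covers $\theta$ with probability tending to $1-u$. Given two independent records that satisfy the hypotheses, thinning each separately gives an asymptotically exact test of $\theta_1=\theta_2$. This is the comparison for which ATS were proposed.

Small scales also give access to the invariant itself. Fix a system and an embedding dimension, and suppose that the noise-free GKA scaling law holds with a power remainder:
\[
c(h)=c_0h^D\big(1+O(h^\nu)\big),\qquad c_0,D,\nu>0 .
\]
Take $W=N^{o(1)}$ satisfying (M). Let $\hat D$ be the slope of $\log T$ against $\log h$ between $h_1=N^{-u_1}$ and $h_2=N^{-u_2}$, where
\begin{equation}\label{u}
0<u_2<u_1<2/D,\qquad 2-Du_1<2\nu u_2 .
\end{equation}
Such exponents exist for every $\nu>0$, and Theorem 2(a) applies to them. In our normalisation the bias is $O(N^{-\nu u_2})$, whereas (\ref{Qlow}) gives $\sqrt V\gtrsim N^{-1+Du_1/2}$. The bias is therefore $o(\sqrt V)$, and the TTS interval has asymptotically exact coverage for {\em the correlation dimension $D$}.

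If $\nu\le D/2$, then (\ref{u}) forces $c(h_1)=o(1/N)$. Resampling with replacement is obstructed in just this range. To see this for ATS, recall that they move from index $i$ to index $j+1$ with probability $K_{ij}$, proportional in $j$ to $\exp(-\|z_i-z_j\|/\rho)$ \cite{Small}. We read indices modulo $N$. The exchange probability is $p_0=N^{-1}\sum_i(1-K_{ii})$, and the values used in \cite{Small} lie between $0.05$ and $0.95$.

\begin{proposition}
For any data and any starting point, if $p_0$ is bounded away from zero, then with probability tending to one an ATS of length $N$ revisits an earlier index at least $p_0^2N/5000$ times.
\end{proposition}

\pf Draw in advance, independently for each $i$, the successor to be used on the first departure from $i$. Let $Z$ count the indices that are never drawn, so that $\E Z=\sum_j\prod_i(1-K_{ij})$. At least $p_0N/2$ indices $j$ have $1-K_{jj}\ge p_0/2$, and at most $p_0N/4$ have $\sum_{i\ne j}K_{ij}>4$. For $i\ne j$ we have $K_{ij}\le K_{ii}$, hence $K_{ij}\le1/2$ and $1-K_{ij}\ge4^{-K_{ij}}$. Therefore
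\[
\E Z\ge(p_0N/4)(p_0/2)4^{-4}=p_0^2N/2048 .
\]
One draw changes $Z$ by at most one, so $\mathrm{Var}\,Z\le N$ by the Efron--Stein inequality.

Suppose there are $M$ revisits. Each of the $N-M$ distinct indices visited is the start, or was drawn in advance, or was reached by one of at most $M$ repeat departures. Thus $N-M\le1+N-Z+M$, that is, $M\ge(Z-1)/2$. Chebyshev's inequality finishes the proof. \done

The correlation sum of the surrogate vectors over all distinct pairs of times is thus at least $p_0^2/(2500N)$ at {\em every} bandwidth, however small $c(h)$ may be. A Theiler window removes only those ties that form exact cycles of length at most $W$. The non-overlapping block bootstrap, with many blocks longer than $W$, also repeats a positive fraction of the points, and there the window removes none of the ties.

Avoiding ties is not enough by itself. By (\ref{var}), keeping half of the segments gives variance $L+3Q$, the same inflation found for the bootstrap in \cite{CCJ}. The correct probability is $1/2$ when $L$ dominates and $1/\sqrt2$ when $Q$ dominates, so no fixed choice serves in both regimes.

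The hypotheses of Theorem 1 leave little room at the small-scale end. When $\Lambda$ stays bounded, the number of close pairs is asymptotically Poisson even for independent uniform data \cite{SB}. Nor can (\ref{nd}) be weakened to $V\gtrsim A^2$. Independent fair signs, with $d=J=1$ and a fixed bandwidth, have $V$ and $A^2$ both of order $N^{-2}$, and the limit is a centred chi-squared law.

Some questions remain. We have not verified (\ref{nd}) for noise-free data with bandwidths in a fixed ratio. Should it fail, (\ref{cov}), (\ref{lin}) and (\ref{Y}), which do not depend on it, still show that $\hat\theta-\theta$ and $\theta^*-\hat\theta$ are both $O_P(A^{1-\varepsilon/2})$. The results are asymptotic and give no rate, and we report no numerical tests. Bandwidths chosen from the data, and systems that mix only at a fixed polynomial rate, are not covered.

\end{document}
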